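\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\NN}{N^{-\frac{2}{n-1}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Beta}{Beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal approximation in the intrinsic volume metric]{Optimal approximation of the Euclidean ball\\ in the intrinsic volume metric}
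\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the error of best approximation of the Euclidean ball in $\R^n$ by arbitrarily positioned polytopes with $N$ vertices in the $j$th intrinsic volume metric. The result holds for all $n$, $j$ and $N$. For large $N$ it improves the bound of Besau and Hoehner by a factor of $\sqrt j$ and shows that no further gain in order is possible. We also locate the leading constant within a factor of two as $j\to\infty$, and we find the optimal order for polytopes with a large number of facets.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Kubota's formula, the $j$th intrinsic volume of a compact convex set $K\subset\R^n$ is proportional to the mean volume of its $j$-dimensional shadows:
\[
V_j(K)=\frac{V_j(B_n)}{\vol_j(B_j)}\int_{\Gr(n,j)}\vol_j(K|H)\,\dint\nu_j(H),\qquad j\in[n]=\{1,\dots,n\}.
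\]
Here $B_n$ is the Euclidean unit ball, $\nu_j$ is the invariant probability measure on the Grassmannian, and $K|H$ is the orthogonal projection of $K$ onto $H$. Besau and Hoehner \cite{BH} compared two sets through their shadows by means of the \emph{intrinsic volume metric}
\[
\delta_j(K,L)=\frac{V_j(B_n)}{\vol_j(B_j)}\int_{\Gr(n,j)}\vol_j\big((K|H)\triangle(L|H)\big)\,\dint\nu_j(H).
\]
We study the relative error of best approximation of the ball,
\[
\cE_{n,j}(N):=\inf\Big\{\frac{\delta_j(B_n,P)}{V_j(B_n)}:\ P\subset\R^n\text{ is a polytope with at most $N$ vertices}\Big\}.
\]

If $P$ is required to lie in the ball, the error has order $j\NN$ for large $N$ \cite{BHK}. The main theorem of \cite{BH} gains a factor of $n$ for polytopes in arbitrary position: for $N\geq N_{n,j}$,
\begin{equation}\label{eq:BH}
\cE_{n,j}(N)\leq\Big(2+O\big(\tfrac{\ln n}{n}\big)\Big)\frac jn\,\NN .
\end{equation}
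For $j=1$ this order is optimal, by polarity and the results on facets in \cite{Ludwig,LSW}. For $j=n$ it is the order obtained by Ludwig, Sch\"utt and Werner \cite{LSW}, and it exceeds the lower bound of B\"or\"oczky \cite{Bor} by a factor of $n$.

Gorodzha, Hoehner and Kur \cite{GHK} recently closed the gap for $j=n$. They proved that $\cE_{n,n}(N)\asymp n^{-1/2}\NN$ for $N\geq e^{Cn}$, with a leading constant asymptotically between $\sqrt{2/\pi}$ and $2\sqrt{2/\pi}$. They also showed that the least $N$ giving a small error $\eps$ in high dimension satisfies $\ln N\asymp n\ln(1+1/(\eps\sqrt n))$. For $1<j<n$ we know of no improvement of \eqref{eq:BH}, and the survey \cite{Hoehner} lists sharp lower bounds as open. This leaves the following question.
\begin{quote}
\emph{How does the best approximation error depend on $n$, $j$ and $N$ together?}
\end{quote}
Our main result answers it with no restriction on the parameters.

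\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $n\geq2$, all $j\in[n]$ and all $N\geq2$,
\[
c\min\bigg\{1,\frac{\sqrt j}{n\big(N^{\frac2{n-1}}-1\big)}\bigg\}\leq\cE_{n,j}(N)\leq C\min\bigg\{1,\frac{\sqrt j}{n\big(N^{\frac2{n-1}}-1\big)}\bigg\}.
\]
\end{theorem}

\begin{remark}
For $N\geq e^n$ the error has order $\frac{\sqrt j}{n}\NN$. For $N\leq e^n$ it has order $\min\{1,\sqrt j/\ln N\}$, which does not involve $n$. In particular, $\exp(C\sqrt j/\eps)$ vertices give error at most $\eps$ in every dimension. Since $\delta_j$ is dominated by the intrinsic volume deviation $\Delta_j$ of \cite{BHK} (see \cite{BH}), the lower bound holds for $\Delta_j$ as well.
\end{remark}

As $N\to\infty$, the constants can be made explicit.

\begin{theorem}\label{thm:const}
Let $\underline c_{n,j}$ and $\overline c_{n,j}$ be the lower and upper limits of $\frac n{\sqrt j}N^{\frac2{n-1}}\cE_{n,j}(N)$ as $N\to\infty$.
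\begin{itemize}
\item[(i)] Uniformly in $j\in[n]$, we have $\overline c_{n,j}\leq2+O(\frac{\ln n}n)$.
\item[(ii)] As $j\to\infty$, uniformly in $n\geq j$,
\[
\sqrt{2/\pi}-o(1)\leq\underline c_{n,j}\leq\overline c_{n,j}\leq2\sqrt{2/\pi}+o(1).
\]
\end{itemize}
\end{theorem}

Part (i) is \eqref{eq:BH} with $\sqrt j$ in place of $j$. We do not know how to remove the factor of two in (ii).

Let $\cF_{n,j}(N)$ be defined like $\cE_{n,j}(N)$, but for $n$-dimensional polytopes with at most $N$ facets.

\begin{corollary}\label{cor:facets}
For fixed $n\geq2$ and $j\in[n]$, we have $\cF_{n,j}(N)\sim\frac j{n-j+1}\,\cE_{n,n-j+1}(N)$ as $N\to\infty$. Hence, for all sufficiently large $N$,
\[
\cF_{n,j}(N)\asymp\frac{j}{n\sqrt{n-j+1}}\,\NN .
\]
\end{corollary}

The order for $j=n$ in the corollary is due to \cite{LSW,Kur}.

\begin{remark}
For $j=n$, Theorems \ref{thm:main} and \ref{thm:const}(ii) are essentially results of \cite{GHK}. Our proofs share the plan of that paper: the upper bound uses the law of a boundary point under the cone measure, and the lower bound combines fluctuations inside simplicial facets, the Carbery--Wright inequality and a covering by caps. Dilated random polytopes go back to \cite{LSW} and were also used in \cite{BH}.

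The lower bound for $j<n$ does not follow by applying \cite{GHK} to each shadow, because the bound $N$ on the number of vertices of a shadow only gives the rate $N^{-2/(j-1)}$. We work instead with the $(j-1)$-faces of $P$ itself. A large face produces fluctuations within its shadow. A small face must typically lie far from its shadow, and then the randomness of $H$ produces fluctuations.
\end{remark}

\subsection{Background and notation}

Throughout, $d:=n-1$, $k:=j-1$, $\kappa_j:=\vol_j(B_j)$ and $\eps_j(K):=\delta_j(B_n,K)/V_j(B_n)$. The letters $c,C$ stand for positive absolute constants, and $\asymp$ means equality up to such constants. We write $o$ for the origin, $[\,\cdot\,]$ for the convex hull, $h_K$ and $\rho_K$ for the support and radial functions, and $\sigma$ for the uniform probability measure on the relevant unit sphere. For subspaces $E,L$ of equal dimension, $|\langle E,L\rangle|$ is the Jacobian of the orthogonal projection of $L$ onto $E$. A gamma variable with shape $a$ and scale $1$ is denoted by $G_a$. Set
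\[
\tau(t):=\frac1{1+d(t^{2/d}-1)}\quad(t\geq1),\qquad\tau(t):=1\quad(0<t<1),\qquad\tau_N:=\tau(N).
\]
Since $d(N^{2/d}-1)\geq2\ln2$ and $d\leq n\leq2d$, Theorem \ref{thm:main} is equivalent to
\[
\cE_{n,j}(N)\asymp\min\{1,\sqrt j\,\tau_N\}.
\]

\subsection{Overview}

Section \ref{sec:prop} records the properties of $\delta_j$ that we use, and Section \ref{sec:lemmas} collects the lemmas. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{thm:const} and Corollary \ref{cor:facets} are proved in Section \ref{sec:const}. Two elementary estimates are deferred to Appendix \ref{sec:app}.

\section{Properties of the intrinsic volume metric}\label{sec:prop}

The metric $\delta_j$ is continuous with respect to the Hausdorff metric \cite[Thm.~2.1]{BH}. A \emph{random flag} $(H,\xi)$ consists of a subspace $H$ with law $\nu_j$ and a uniform unit vector $\xi\in H$. If $o\in K$, then polar coordinates give
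\begin{equation}\label{eq:radial}
\eps_j(K)=\E\,\big|\rho_{K|H}(\xi)^j-1\big| .
\end{equation}

\begin{lemma}\label{lem:conv}
If $K_i$ are compact convex sets and $\eps_j(K_i)\to0$, then $K_i\to B_n$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\vol_j((K_i|H)\triangle(B_n|H))\to0$ for almost all $H$. On convex bodies in $H$, the symmetric difference metric and the Hausdorff metric define the same topology \cite{ShW}. Hence $h_{K_i}\to h_{B_n}$ on a dense subset of $\R^n$. For convex functions this implies locally uniform convergence \cite[Thm.~10.8]{Rock}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $o$ be an interior point of $K$, let $\xi\in H\in\Gr(n,j)$ be a unit vector, and put $H':=\R\xi\oplus H^\perp$. Then $\rho_{K^\circ|H}(\xi)=1/\rho_{K|H'}(\xi)$.
\end{lemma}

\begin{proof}
The polar of $K^\circ|H$ in $H$ is $K\cap H$, so $1/\rho_{K^\circ|H}(\xi)=\max\{\langle z,\xi\rangle:z\in K\cap H\}$. A point $z$ belongs to $H$ exactly when $z|H'=\langle z,\xi\rangle\xi$. The maximum is therefore $\rho_{K|H'}(\xi)$.
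\end{proof}

\section{Background and lemmas}\label{sec:lemmas}

\subsection{Two formulas from integral geometry}

Let $j\geq2$. Let $X_1,\dots,X_j$ be the projections onto $\R^j$ of independent uniform points of $\S^{n-1}$. Each coordinate of $X_i$ has density $f(h)=c_n(1-h^2)^{d/2-1}$ on $(-1,1)$. For measurable $F\geq0$, the Blaschke--Petkantschin formula reads
\begin{equation}\label{eq:BP}
\E F=k!\,j\kappa_j\int_{\S^{j-1}}\int_0^1f(h)^j\,\E\big[F\cdot\vol_k[X_1,\dots,X_j]\ \big|\ \langle X_i,u\rangle=h\text{ for all }i\big]\,\dint h\,\dint\sigma(u),
\end{equation}
where $F=F(X_1,\dots,X_j)$. See \cite[Thm.~7.2.7]{SW} for $j<n$ and \cite[Thm.~4]{Miles} for $j=n$. Under the conditioning, $X_i=hu+\sqrt{1-h^2}\,Y_i$, where the $Y_i$ are the projections onto $\R^k$ of independent uniform points of $\S^{d-1}$.

Next, fix $L\in\Gr(n,k)$. For measurable $F\geq0$, Chern's formula \cite{Chern} gives
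\begin{equation}\label{eq:Chern}
\int_{\Gr(n,j)}F\,\dint\nu_j=c(n,j)\int_{\S^{n-1}\cap L^\perp}\int_{\Gr(u^\perp,k)}F(\R u\oplus E)\,|\langle E,L\rangle|\,\dint\nu_k(E)\,\dint\sigma(u).
\end{equation}
This is \cite[Thm.~2.5]{BH} with $p=j$, $q=k$ and $V=L^\perp$, after passing to orthogonal complements.

\subsection{Spherical caps}

Let $X$ have density $f$, and define
\[
\phi(h):=\P(X>h),\qquad\psi(h):=\E[X\mid X>h],\qquad q(h):=\frac{1-h^2}{(n+1)h^2}.
\]
Put $\bar q(h):=\min\{1,q(h)\}$ for $h>0$ and $\bar q(h):=1$ for $h\leq0$. Integration gives
\begin{equation}\label{eq:cap}
\phi(h)\psi(h)=\frac{(1-h^2)f(h)}d=\frac{\psi(0)}2(1-h^2)^{d/2},\qquad\frac{\dint\ln\psi}{\dint\ln\phi}=\frac h\psi-1 .
\end{equation}
Since $\psi$ increases, $\phi(h)\leq\frac12(1-h^2)^{d/2}$ for $h\geq0$. By H\"older's inequality,
\[
\psi(0)=\E|X|\geq(\E X^2)^{3/2}(\E X^4)^{-1/2}\geq(3n)^{-1/2}.
\]

\begin{lemma}\label{lem:cap}
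For $0<h<1$ we have $1-q\leq h/\psi\leq1-q+3q^2$. For $-1<h<1$ we have $\bar q(h)\leq3\tau\big(1/(5\phi(h))\big)$.
\end{lemma}

\begin{proof}
The last claim is trivial for $h\leq0$, so let $h>0$. Substituting $x^2=h^2+(1-h^2)b$ in $\int_h^1f(x)\,\dint x$ gives
\[
1/\psi(h)=\E\big(h^2+(1-h^2)B\big)^{-1/2},\qquad B\sim\Beta(1,d/2).
\]
Here $\E B=2/(n+1)$ and $\E B^2\leq8/(n+1)^2$. The first claim follows by applying $1-\frac y2\leq(1+y)^{-1/2}\leq1-\frac y2+\frac38y^2$ to $y=(n+1)qB$.

Jensen's inequality gives $\psi(h)^2\leq h^2+2/(n+1)$, so $\psi(h)^2/\psi(0)^2\leq6(1+dh^2)\leq6(1+h^2)^d$. By \eqref{eq:cap},
\[
(5\phi(h))^{-2/d}\leq\frac{1+h^2}{1-h^2}=1+\frac2{(n+1)q}.
\]
Hence $1/\tau(1/(5\phi(h)))\leq1+2/q\leq3/\bar q$.
\end{proof}

\subsection{Volume-weighted random simplices}

Let $j\geq2$, let $Y_1,\dots,Y_j\in\R^k$ be as above, and put $\cV:=\vol_k[Y_1,\dots,Y_j]$. Reweight their joint law by $\cV^2/\E\cV^2$, and let $Y$ be a uniform point of the resulting random simplex. For $j=1$ put $Y:=0$. Set $R:=\frac{n+1}2\|Y\|^2$.

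\begin{lemma}\label{lem:Y}
We have $\E(R-1)^2\leq3/(j+2)$. If $j\geq2$, then $k!\,\E\cV^2=j/d^k$, and $Y$ has the law of $(\sum_{i=1}^k\lambda_i'\zeta_i)|\R^k$. Here the $\zeta_i$ are independent and uniform on $\S^n$, and $\lambda'$ is an independent Dirichlet vector with parameters $(2,1,\dots,1)$.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. Let $j\geq2$ and $\tilde Y_i:=(1,\sqrt d\,Y_i)\in\R^j$. Expanding the determinants gives Andr\'eief's identity
\[
\E\Big[\det(\tilde Y_1,\dots,\tilde Y_j)^2\prod_iF(Y_i)\Big]=j!\,\det\E\big[F(Y_1)\,\tilde Y_1\otimes\tilde Y_1\big].
\]
For $F=1$ the matrix on the right is the identity, which yields the value of $\E\cV^2$.

Let $g_1,\dots,g_j$ be independent standard exponential variables. Under the weighted law, $V:=\sum g_iY_i$ is distributed as $G_jY$ with independent factors. Let $\eta$ be uniform on $\S^{d-1}$, and take $F(y)=(1-ty_1)^{-1}$ with $|t|<1$. The matrix now has one $2\times2$ block and is otherwise diagonal. With $A:=\E F$, we have $\E[\eta_1F]=(A-1)/t$ and $\E[\eta_1^2F]=(A-1)/t^2$. So the block has determinant $d\,\E[\eta_1^2F]$, and the other diagonal entries equal $d\,\E[\eta_2^2F]$.

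Let $b_l:=(2l-1)!!/((d+2)(d+4)\cdots(d+2l))$, which is the $2l$th moment of a coordinate of $\zeta_1$. Then $d\,\E\eta_1^{2l+2}=(2l+1)b_l$ and $d\,\E\eta_1^{2l}\eta_2^2=b_l$. The first coordinate of $V$ thus satisfies
\begin{equation}\label{eq:mgf}
\E e^{tV_1}=\Big(\sum_{l\geq0}(2l+1)b_lt^{2l}\Big)\Big(\sum_{l\geq0}b_lt^{2l}\Big)^{k-1}.
\end{equation}
This is also the moment generating function of a coordinate of $G_2\zeta_1+g_2\zeta_2+\dots+g_k\zeta_k$, which is distributed as $G_j\sum\lambda_i'\zeta_i$. Divide all moments by those of $G_j$. Since both $Y$ and $\sum\lambda_i'\zeta_i$ are bounded and rotation invariant, the representation of $Y$ follows.

Finally, $b_1=1/(n+1)$ and $b_2\leq3b_1^2$. So \eqref{eq:mgf} gives $\E V_1^2=2(k+2)b_1$ and $\E V_1^4\leq12(k+4)(k+5)b_1^2$. By rotation invariance, $\E\|V\|^2=k\,\E V_1^2$ and $\E\|V\|^4=\frac13k(k+2)\E V_1^4$. Dividing by $\E G_j^2$ and $\E G_j^4$, we get
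\[
\E R=\frac k{k+1},\qquad\E R^2\leq\frac{k(k+5)}{(k+1)(k+3)},\qquad\E(R-1)^2\leq\frac3{k+3}.\qedhere
\]
\end{proof}

\subsection{Quadratic forms on a simplex}

The Carbery--Wright inequality \cite[Thm.~8]{CW} states that a nonzero polynomial $Q$ of degree at most two, evaluated at a log-concave random vector, satisfies $\P(|Q|\leq s)\leq C\sqrt s\,(\E Q^2)^{-1/4}$.

\begin{lemma}\label{lem:quad}
Let $j\geq2$ and let $\lambda$ be uniform on $\{\lambda\in[0,1]^j:\sum\lambda_i=1\}$. Let $y_1,\dots,y_j$ be vectors with $\sum y_i=0$ and $D^2:=\frac1j\sum\|y_i\|^2>0$. For every vector $b$, every $t\in\R$ and every $s>0$,
\[
\P\Big(\Big|\,\big\|b+\textstyle\sum_i\lambda_iy_i\big\|^2-t\Big|\leq s\Big)\leq C\big(j^{3/2}s/D^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $Q:=\|b+\sum\lambda_iy_i\|^2$ has variance at least $D^4/(9j^3)$. Choose $\lfloor j/2\rfloor\geq j/3$ disjoint pairs of indices $(i,i')$, and write $\lambda_i=s_i(1+t_i)$ and $\lambda_{i'}=s_i(1-t_i)$. Given the $s_i$, the $t_i$ are independent and uniform on $[-1,1]$. The functions $t_i$, $t_it_l$ and $t_i^2-\frac13$ are mutually orthogonal, and the coefficient of the last one in $Q$ is $s_i^2\|y_i-y_{i'}\|^2$. Since $\Var t_i^2=4/45$ and $\E s_i^4\geq j^{-4}$,
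\[
\Var Q\geq\frac4{45j^4}\sum_{(i,i')}\|y_i-y_{i'}\|^4 .
\]
The mean of $\|y_i-y_{i'}\|^2$ over all $i\neq i'$ is at least $2D^2$. Averaging over the choice of pairs therefore gives $\Var Q\geq16D^4/(135j^3)$.
\end{proof}

\subsection{Weighted random subspaces}

\begin{lemma}\label{lem:tilt}
Let $1\leq k\leq d$ and $L\in\Gr(d,k)$. Let $E$ have density $\binom dk|\langle E,L\rangle|^2$ with respect to $\nu_k$. For a unit vector $w$, put $\beta:=\|w|E\|^2$ and $b:=\|w|L\|^2$. Then:
\begin{itemize}
\item[(i)] $\E\beta=(k+2b)/(d+2)$;
\item[(ii)] if $w\in L$, then $\E\beta^{-1}=d/k$;
\item[(iii)] if $k<d$, then $\P(\ln(1-\beta)\in J)\leq\sqrt{n|J|}$ for every interval $J$ of length $|J|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $k<d$. Under $\nu_k$ we have $\beta\sim\Beta(\frac k2,\frac{d-k}2)$, and $E$ has the orthonormal basis $\sqrt\beta\,w+\sqrt{1-\beta}\,e_1,e_2,\dots,e_k$, where $(e_i)$ is an independent uniform orthonormal frame in $w^\perp$. Write $L$ in the same way with $b$ and a frame $(f_i)$. Up to sign, $\langle E,L\rangle$ equals
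\[
\sqrt{\beta b}\,\langle e_2\wedge\dots\wedge e_k,f_2\wedge\dots\wedge f_k\rangle+\sqrt{(1-\beta)(1-b)}\,\langle e_1\wedge\dots\wedge e_k,f_1\wedge\dots\wedge f_k\rangle .
\]
When we square and average over the frame, the cross term vanishes by the symmetry $e_1\mapsto-e_1$. So, under $\nu_k$,
\[
\tbinom dk\,\E\big[|\langle E,L\rangle|^2\mid\beta\big]=b\,\frac{d\beta}k+(1-b)\frac{d(1-\beta)}{d-k}.
\]
The weighted law of $\beta$ is therefore the mixture
\[
b\,\Beta\big(\tfrac{k+2}2,\tfrac{d-k}2\big)+(1-b)\Beta\big(\tfrac k2,\tfrac{d-k+2}2\big),
\]
which gives (i) and (ii).

In either component, $1-\beta\sim\Beta(m/2,a)$ with $1\leq m\leq n$ and $a\geq1/2$. Such a variable is the product of $\gamma_1\sim\Beta(m/2,1/2)$ and an independent factor. The density of $-\ln\gamma_1$ is
\[
\frac{\Gamma(\frac{m+1}2)}{\sqrt\pi\,\Gamma(\frac m2)}\,\frac{e^{-ms/2}}{\sqrt{1-e^{-s}}}\leq\sqrt{\frac m{2\pi s}},\qquad s>0.
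\]
Integrating over an interval of length $|J|$ proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:upper}

The polytope $\{o\}$ has error $1$. We may thus assume that $\sqrt j\,\tau_N\leq c_0$, where $c_0\leq1/4800$ is as in Lemma \ref{lem:tau}. In particular, $N>5j$. Let $P$ be the convex hull of $o$ and $N-1$ independent uniform points of $\S^{n-1}$. Put $\rho:=\rho_{P|H}(\xi)$ for an independent random flag $(H,\xi)$.

\subsection{Step 1: The law of the radial function}

Let $h$ be a random variable with $\phi(h)\sim\Beta(j,N-j)$, independent of $Y$, and define $\hat\rho\geq0$ by
\[
\hat\rho^2:=h^2+(1-h^2)\|Y\|^2 .
\]
We claim that for measurable $g\geq0$,
\begin{equation}\label{eq:law}
\E[\rho^jg(\rho)]=\E\big[h_+\psi(h)^{k}g(\hat\rho)\big].
\end{equation}
For $j=1$, $\rho$ is the positive part of the maximum of $N-1$ copies of $X$, and the claim is clear.

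For $j\geq2$, fix $H$ and decompose $P|H$ into cones over the facets $F$ that lie at positive distance $h_F$ from $o$. This gives
\[
\int\rho^jg(\rho)\,\dint\sigma(\xi)=\frac1{j\kappa_j}\sum_Fh_F\int_Fg(\|x\|)\,\dint x .
\]
Given $j$ of the points in a hyperplane at distance $h>0$, they span a facet with probability $(1-\phi(h))^{N-1-j}$. By \eqref{eq:BP}, the left side of \eqref{eq:law} equals
\[
\binom{N-1}jk!\,\E\cV^2\int_0^1hf(h)^j(1-h^2)^k(1-\phi(h))^{N-1-j}\,\E_Yg(\hat\rho)\,\dint h .
\]
Insert $k!\,\E\cV^2=j/d^k$ and $(1-h^2)f/d=\phi\psi$. What multiplies $h\psi^k\,\E_Yg(\hat\rho)$ is then $j\binom{N-1}j\phi^{j-1}(1-\phi)^{N-1-j}f$, the density of $h$. This proves \eqref{eq:law}.

For $r>0$ put $\Theta:=h_+\psi(h)^k/r^j$. From \eqref{eq:radial}, \eqref{eq:law} and $|a-1|=1-a+2(a-1)_+$, we obtain
\begin{equation}\label{eq:split}
\E\,\eps_j(r^{-1}P)=\E[1-\Theta]+2\,\E\big[\Theta\,(1-(r/\hat\rho)^j)_+\big].
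\end{equation}

\subsection{Step 2: The dilation}

Define $h_0>0$ by $\phi(h_0)=j/N$, and choose $r:=\psi(h_0)$. Set
\[
t:=\frac{N\phi(h)}j,\qquad W:=\sqrt j\,|\ln t|,\qquad\Lambda:=\Big(\frac{\psi(h)}r\Big)^j,\qquad\omega:=600\,\tau_N\max\{1,t\}^2 .
\]
By Lemmas \ref{lem:cap} and \ref{lem:tau}, we have $\bar q(h')\leq\omega$ for every $h'$ between $h$ and $h_0$. If $h>0$, it follows that $0\leq1-h'/\psi(h')\leq\omega$ for these $h'$. The second identity in \eqref{eq:cap} then gives
\[
|\ln\Lambda|\leq\sqrt j\,\omega W .
\]
For $t\geq1$ we have $\Lambda\leq1$, and for $t<1$ we have $\sqrt j\,\omega\leq600c_0\leq1/8$. Since $\Theta=\Lambda h_+/\psi$, we conclude that
\begin{equation}\label{eq:theta}
\Theta\leq e^{W/8},\qquad1-\Theta\leq\omega+\sqrt j\,\omega W .
\end{equation}
These bounds also hold for $h\leq0$, where $\Theta=0$ and $\omega\geq1$.

\subsection{Step 3: Estimating the fluctuations}

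For $h>0$ we have $\hat\rho^2=h^2(1+2qR)$. By Lemma \ref{lem:cap},
\[
\ln(\hat\rho/\psi)\leq qR+\ln(h/\psi)\leq q(R-1)+3q^2 .
\]
If $q\leq1$, then $q\leq\omega$, and $1-e^{-y}\leq y$ gives
\begin{equation}\label{eq:excess}
(1-(r/\hat\rho)^j)_+\leq\sqrt j\,\omega W+j\omega|R-1|+3j\omega^2 .
\end{equation}
If $q>1$, then $\omega\geq1$ and \eqref{eq:excess} is trivial.

By Lemma \ref{lem:t}, $\E e^{W/2}\leq C$ and $\E\omega^4\leq C\tau_N^4$. The variable $R$ is independent of $h$, and $\E|R-1|\leq\sqrt{3/j}$ by Lemma \ref{lem:Y}. Substituting \eqref{eq:theta} and \eqref{eq:excess} into \eqref{eq:split} and applying the Cauchy--Schwarz inequality, we get
\[
\E\,\eps_j(r^{-1}P)\leq C\big(\sqrt j\,\tau_N+j\tau_N^2\big)\leq C\sqrt j\,\tau_N .
\]
Some realization of $r^{-1}P$ satisfies the same bound. \qed

\section{Proof of Theorem \ref{thm:main}: the lower bound}\label{sec:lower}

Let $P=[v_1,\dots,v_N]$ and $\eps:=\eps_j(P)$. By continuity, we may assume that any $n+1$ or fewer of the $v_i$ are affinely independent. We may also assume that $N>j$, since otherwise $\eps=1$.

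\subsection{Step 1: Most directions are far from all vertices}

For $a\geq1$ define $\theta\in(0,\pi/2)$ by $\sin^d\theta=1/(aN)$, and let
\[
\cU_a:=\{\xi\in\S^{n-1}:\langle v_i,\xi\rangle\leq\|v_i\|\cos\theta\text{ for all }i\},\qquad T_a:=\tan^2\theta=\frac1{(aN)^{2/d}-1}.
\]
The cap bound after \eqref{eq:cap} and Lemma \ref{lem:tau}(i) give
\begin{equation}\label{eq:U}
\sigma(\cU_a)\geq1-\frac1{2a},\qquad T_a\geq\frac{d\,\tau_N}{a^2},\qquad\|v_i|\xi^\perp\|\geq\sqrt{T_a}\,\langle v_i,\xi\rangle\quad\text{for }\xi\in\cU_a .
\end{equation}

Suppose that $z=\sum\lambda_iv_i$ is a convex combination, that $x=z|H\neq o$, and that $\xi=x/\|x\|\in\cU_a$. Since $\langle z,\xi\rangle=\|x\|$, we have $\sum\lambda_i\|v_i-x\|\geq\sqrt{T_a}\,\|x\|$. Hence
\begin{equation}\label{eq:key}
\sum_i\lambda_i\|v_i-z\|^2+\|z-x\|^2=\sum_i\lambda_i\|v_i-x\|^2\geq T_a\|x\|^2 .
\end{equation}

\subsection{Step 2: The case $j=1$}

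An interval with right endpoint $y$ differs from $[-1,1]$ in a set of length at least $\min\{|y-1|,2\}$. So $\eps\geq\frac12\E\min\{|h_P(\xi)-1|,2\}$, where $\xi$ is uniform on $\S^{n-1}$.

Let $w$ be a uniform unit vector in $\xi^\perp$, and put $s:=\sqrt{T_1/(4d)}$. Then $\xi':=(\xi+sw)/\sqrt{1+s^2}$ is also uniform. Let $v$ be a vertex with $\langle v,\xi\rangle=h_P(\xi)$. By symmetry and the Paley--Zygmund inequality, $\langle v,w\rangle\geq\|v|\xi^\perp\|/(2\sqrt d)$ with conditional probability at least $3/32$. By \eqref{eq:U}, with probability at least $3/64$ we have $\langle v,w\rangle\geq s\,h_P(\xi)$, and so
\[
h_P(\xi')\geq\langle v,\xi'\rangle\geq\sqrt{1+s^2}\,h_P(\xi).
\]
As $s^2\geq\tau_N/4$ and $\tau_N\leq1$, on this event $h_P(\xi)$ and $h_P(\xi')$ cannot both be within $\tau_N/20$ of $1$. Thus $\P(|h_P(\xi)-1|\geq\tau_N/20)\geq3/128$, and $\eps\geq c\tau_N$. From now on, $j\geq2$.

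\subsection{Step 3: A measure on the boundaries of the shadows}

For almost every $H$, the shadow $P|H$ is a simplicial $j$-polytope. Almost every point $x$ of its boundary lies in a unique facet $[v_i:i\in I]|H$ with $|I|=j$. Let $u\in H$ be the outer unit normal of this facet, and put $E:=H\cap u^\perp$. There is a unique convex combination $z=\sum_{i\in I}\lambda_iv_i$ with $z|H=x$, and
\begin{equation}\label{eq:x}
x=h_P(u)\,u+z|E .
\end{equation}

Fix $p\in P$. Define a measure $\mu$ on pairs $(H,x)$ by
\[
\dint\mu:=\frac{h_P(u)}{j\kappa_j}\,\mathbf 1\{h_P(u)>0,\ \langle p,u\rangle\leq0\}\,\dint x\,\dint\nu_j(H),
\]
where $\dint x$ is surface measure on $\partial(P|H)$. The restriction involving $p$ controls the total mass even if $o\notin P$. Indeed, the weight $h_P(u)\mathbf 1\{\cdots\}$ is at most $h_P(u)-\langle p,u\rangle$, which integrates to $j\vol_j(P|H)$. So the total mass of $\mu$ is at most $1+\eps$. When the mass is positive, we write $\P_\mu$ and $\E_\mu$ for the normalized measure and its expectation.

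\begin{lemma}\label{lem:dis}
Let $L$ be the linear subspace parallel to $[v_i:i\in I]$. Under $\P_\mu$, given $(I,u)$, the variables $\lambda$ and $E$ are independent, $\lambda$ is uniform on the standard simplex, and $E$ has density $\binom dk|\langle E,L\rangle|^2$ on $\Gr(u^\perp,k)$.
\end{lemma}

\begin{proof}
Fix $I$ and apply \eqref{eq:Chern}. The set $[v_i:i\in I]|H$ is a facet with outer normal $u\in H\cap L^\perp$ exactly when $\langle v_i,u\rangle=h_P(u)$ for $i\in I$. This condition and the weight in $\mu$ depend only on $(I,u)$. Formula \eqref{eq:Chern} contributes one factor $|\langle E,L\rangle|$, and the Jacobian of $z\mapsto x$ contributes a second one.
\end{proof}

The same squared cosine occurs in the theory of flag measures \cite{Hinderer}.

\subsection{Step 4: A small error forces concentration}

We first check that the restriction $\langle p,u\rangle\leq0$ retains a fixed proportion of the boundary.

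\begin{lemma}\label{lem:half}
Let $K\subset\R^j$ be a polytope with $\vol_j(K\triangle B_j)\leq\kappa_j/20$, and let $y\in\R^j$. Then $o$ is an interior point of $K$. Moreover, the set $A$ of directions whose ray from $o$ meets a facet with outer normal $u$ satisfying $\langle y,u\rangle\leq0$ has $\sigma(A)\geq1/150$.
\end{lemma}

\begin{proof}
If $o$ is not interior, then $K$ misses half of $B_j$. For the second claim we may assume that $\|y\|=1$. Put $s:=j^{-1/2}$ and
\[
M:=\{b\in B_j:\|b\|^2>1-1/j,\ -2s\leq\langle b/\|b\|,y\rangle\leq0\}.
\]
By Chebyshev's inequality, $\vol_j(M)\geq\frac38(1-e^{-1/2})\kappa_j\geq\kappa_j/7$. For $b\in M$, the point $b':=b-sy$ satisfies $1<\|b'\|^2\leq1+5/j$. Outside a set of volume at most $\kappa_j/20$, we therefore have $b\in K$ and $b'\notin K$. The normal $u$ of a facet met by the ray through $b'$ then satisfies $\langle b',u\rangle>\langle b,u\rangle$, so $b'/\|b'\|\in A$. Hence $\sigma(A)(1+5/j)^{j/2}\geq\frac17-\frac1{20}$, and the claim follows.
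\end{proof}

For $\eta\in(0,1/2]$ define
\[
\cG:=\big\{(H,x):\ \big|\|x\|^2-1\big|\leq\eta/j,\ x/\|x\|\in\cU_{300}\big\}.
\]
We claim that
\begin{equation}\label{eq:good}
\eps\leq10^{-4}\eta\quad\Longrightarrow\quad\P_\mu(\cG)\geq1/800 .
\end{equation}

Take a random flag $(H,\xi)$ and put $\rho:=\rho_{P|H}(\xi)$. With probability at least $1-20\eps$, Lemma \ref{lem:half} applies to $P|H$ and $y=p|H$. For such $H$ we have $\int|\rho^j-1|\,\dint\sigma=\vol_j((P|H)\triangle(B_n|H))/\kappa_j$. Also, $|\rho^2-1|>\eta/j$ implies $|\rho^j-1|\geq\eta/4$. By Markov's inequality and \eqref{eq:U}, with probability at least
\[
\frac{1-20\eps}{150}-\frac{4\eps}\eta-\frac1{600}\geq\frac1{300},
\]
the origin is interior to $P|H$, the pair $(H,\rho\xi)$ belongs to $\cG$, and $\langle p,u\rangle\leq0$. On this event, $\mu$ has density $\rho^j\geq3/4$ with respect to the law of the flag. So $\mu(\cG)\geq1/400$, and \eqref{eq:good} follows.

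\subsection{Step 5: Concentration is impossible}

Write $T:=T_{300}\geq c\,d\,\tau_N$. By \eqref{eq:key}, $\cG$ is covered by
\[
\cG_1:=\cG\cap\Big\{\sum_i\lambda_i\|v_i-z\|^2\geq T/4\Big\}\qquad\text{and}\qquad\cG_2:=\cG\cap\{\|z-x\|^2\geq T/4\}.
\]

To estimate $\cG_1$, condition on $(I,u)$ and let $\alpha:=10^{-4}$. Let $\bar v$ be the centroid of the $v_i$ with $i\in I$, and put
\[
D^2:=\frac1j\sum_{i\in I}\|v_i-\bar v\|^2,\qquad D_E^2:=\frac1j\sum_{i\in I}\|(v_i-\bar v)|E\|^2 .
\]
The sum $\sum\lambda_i\|v_i-z\|^2$ is at most $\sum\lambda_i\|v_i-\bar v\|^2$, whose conditional mean is $D^2$. So if $D^2\leq\alpha T$, then $\cG_1$ has conditional probability at most $4\alpha$.

Suppose that $D^2>\alpha T$. By Lemma \ref{lem:tilt}(ii) and the convexity of $y\mapsto1/y$, the conditional mean of $D^2/D_E^2$ is at most $d/k$. Outside an event of probability at most $\alpha$, we therefore have
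\[
D_E^2\geq\alpha kD^2/d\geq cj\tau_N .
\]
For such $E$, Lemma \ref{lem:quad} and \eqref{eq:x} bound the conditional probability of $|\|x\|^2-1|\leq\eta/j$ by $C(\eta/(\sqrt j\,\tau_N))^{1/2}$. Combining the two cases,
\[
\P_\mu(\cG_1)\leq4\alpha+C\Big(\frac\eta{\sqrt j\,\tau_N}\Big)^{1/2}.
\]

The set $\cG_2$ is empty if $j=n$. For $j<n$, condition on $(I,u,\lambda)$ and put $w:=z|u^\perp$. If $w=o$, then $z=x$. Otherwise let $\gamma:=1-\|w|E\|^2/\|w\|^2$, so that
\begin{equation}\label{eq:gamma}
\|z-x\|^2=\gamma\|w\|^2,\qquad\|x\|^2=\|z\|^2-\gamma\|w\|^2 .
\end{equation}
On $\cG_2$, the quantity $\gamma\|w\|^2$ lies in a fixed subinterval of $[T/4,\infty)$ of length at most $2\eta/j$. Hence $\ln\gamma$ lies in a fixed interval of length at most $8\eta/(jT)$. Lemma \ref{lem:tilt}(iii) gives
\[
\P_\mu(\cG_2)\leq C\Big(\frac\eta{j\tau_N}\Big)^{1/2}.
\]

Now take $\eta:=c_1\min\{1,\sqrt j\,\tau_N\}$ with a sufficiently small absolute constant $c_1$. The two estimates show that $\P_\mu(\cG)\geq1/800$ is impossible. By \eqref{eq:good}, $\eps>10^{-4}\eta$. This proves Theorem \ref{thm:main}. \qed

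\section{Proofs of Theorem \ref{thm:const} and Corollary \ref{cor:facets}}\label{sec:const}

We use the following central limit theorem. If $\lambda$ is uniform on the standard simplex in $\R^j$, then
\begin{equation}\label{eq:clt}
\sqrt j\,\Big(\frac j2\sum_i\lambda_i^2-1\Big)\longrightarrow\mathcal N(0,1)\qquad\text{in distribution as }j\to\infty.
\end{equation}
To see this, write $\lambda_i=g_i/\sum g_l$ with exponential variables $g_i$, and apply the delta method, noting that $\Var(g_1^2/2-2g_1)=1$. The same limit holds for the vector $\lambda'$ of Lemma \ref{lem:Y}, which arises by merging two coordinates of $\lambda$.

\subsection{Step 1: The upper bounds in Theorem \ref{thm:const}}

Let $P$ be the random polytope of Section \ref{sec:upper}. Fix $n$ and $j$, and let $N\to\infty$. By \eqref{eq:cap},
\[
Z_N:=N^{2/d}(1-h^2)=\big(2N\phi(h)\psi(h)/\psi(0)\big)^{2/d}.
\]
This has bounded moments and converges in distribution to
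\[
Z:=z_0(G_j/j)^{2/d},\qquad z_0:=(2j/\psi(0))^{2/d}=1+O(\tfrac{\ln n}n).
\]
Let $\Xi:=Z(1-\|Y\|^2)$, with $Z$ and $Y$ independent, and choose $r:=1-\frac12N^{-2/d}\,\E\Xi$.

The probability that $\rho<1/2$ is exponentially small in $N$, because $P\supset\frac12B_n$ once each cap in a suitable fixed finite family contains a sample point. Apply \eqref{eq:law} to $g(y)=|r^{-j}-y^{-j}|\mathbf 1\{y\geq1/2\}$, and use $1-\hat\rho^2=N^{-2/d}Z_N(1-\|Y\|^2)$. By uniform integrability,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{2/d}\,\E\,\eps_j(r^{-1}P)=\frac j2\,\E|\Xi-\E\Xi| .
\end{equation}

We have $\E Z^2\leq1+O(\frac{\ln n}n)$. Moreover,
\[
\frac{\Var Z}{\E Z^2}\leq\ln\frac{\Gamma(j)\Gamma(j+4/d)}{\Gamma(j+2/d)^2}\leq\frac4{d^2}(\ln\Gamma)''(j)\leq\frac4{d^2}\Big(\frac1j+\frac1{j^2}\Big).
\]
Together with Lemma \ref{lem:Y}, this gives
\begin{equation}\label{eq:var}
\Var\Xi\leq\Var Z+\E Z^2\Var\|Y\|^2\leq\frac{4\,\E Z^2}{d^2}\Big(\frac1j+\frac1{j^2}+\frac3{j+2}\Big)\leq\frac{16\,\E Z^2}{d^2j}.
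\end{equation}
Part (i) follows from \eqref{eq:limit} and \eqref{eq:var}.

For (ii), let $j\to\infty$. Passing to a subsequence, we may assume that $j/n\to\chi\in[0,1]$. With the notation of Lemma \ref{lem:Y}, put $S_i:=\sum_{l\leq i}\lambda_l'\zeta_l$ and $\Sigma_i:=\sum_{l\leq i}\lambda_l'^2$. By rotation invariance, $R$ has the law of
\[
\frac{(n+1)\beta}k\cdot\frac{k\Sigma_k}2\cdot\frac{\|S_k\|^2}{\Sigma_k},
\]
where $\beta\sim\Beta(\frac k2,\frac{n+1-k}2)$ is independent of the rest. Subtract $1$ from each factor and multiply by $\sqrt j$. The first two factors then have centered normal limits with variances $2(1-\chi)$ and $1$.

For the third factor, condition on $\lambda'$. We have $\|S_k\|^2-\Sigma_k=2\sum_i\lambda_i'\|S_{i-1}\|\theta_i$, where $\theta_i$ is distributed as a coordinate of $\zeta_1$ and is independent of $\zeta_1,\dots,\zeta_{i-1}$. Also,
\[
\E\big(\|S_i\|-\sqrt{\Sigma_i}\big)^2\leq\E\big|\|S_i\|^2-\Sigma_i\big|\leq\sqrt{2/n}\,\Sigma_k .
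\]
Replacing $\|S_{i-1}\|$ by $\sqrt{\Sigma_{i-1}}$ thus changes the sum by $o(\Sigma_k/\sqrt n)$ in $L^2$. The new sum has independent terms and variance $2(\Sigma_k^2-\sum\lambda_i'^4)/(n+1)$. Since $\max_i\lambda_i'^2/\Sigma_k\to0$ in probability, Lyapunov's theorem gives a conditional normal limit with variance $2\chi$. Altogether, $\sqrt j(R-1)\to\mathcal N(0,3)$.

Expanding $\Xi$, we find
\[
\frac{n\sqrt j}2\Big(\frac\Xi{z_0}-1+\frac2{n+1}\Big)=\sqrt j\Big(\frac{G_j}j-1\Big)-\sqrt j(R-1)+o_\P(1)\longrightarrow\mathcal N(0,4).
\]
The variances are bounded by \eqref{eq:var}, so $\frac{n\sqrt j}2\E|\Xi-\E\Xi|\to2\sqrt{2/\pi}$. In view of \eqref{eq:limit}, this is the upper bound in (ii).

\subsection{Step 2: The lower bound in Theorem \ref{thm:const}}

Fix $n\geq j\geq2$. Take polytopes $P_N$ with at most $N$ vertices, in general position, such that $\eps_j(P_N)\sim\cE_{n,j}(N)$. By Lemma \ref{lem:conv}, $P_N\to B_n$, so we may take $p=o$ in Section \ref{sec:lower}. Then $\mu$ has density $\rho^j=1+o(1)$ with respect to the law of the flag, and
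\[
\eps_j(P_N)\sim\frac j2A,\qquad A:=\E_\mu\big|\|x\|^2-1\big| .
\]

Condition on $(I,u)$. By Lemma \ref{lem:tilt}(i), the mean of $\|x\|^2$ over $E$ equals $\frac{j+1}{n+1}\|\sum\lambda_i(v_i-\bar v)\|^2$ plus an affine function of $\lambda$. Averaging over all permutations of the $\lambda_i$ turns this into $\frac{j+1}{n+1}\frac j{j-1}D^2\sum\lambda_i^2$ plus a constant. Jensen's inequality gives
\[
A\geq\frac jn\,m_j\,\E_\mu D^2,\qquad m_j:=\min_{t\in\R}\E\Big|\sum_i\lambda_i^2-t\Big| .
\]
By \eqref{eq:clt}, $\liminf_{j\to\infty}j^{3/2}m_j\geq2\sqrt{2/\pi}$.

Next let $j<n$, and condition on $(I,u,\lambda)$. For $t>0$, Lemma \ref{lem:tilt}(iii) shows that $|\ln(\gamma/t)|\geq1/(8n)$ with probability at least $1/2$, so $\E|\gamma-t|\geq t/(20n)$. Hence $\E\gamma\leq21n\,\E|\gamma-t|$ for every real $t$. By \eqref{eq:gamma}, it follows that $\E_\mu\|z-x\|^2\leq21nA$. This is trivially true for $j=n$.

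Integrating \eqref{eq:key} with $a=n$, we obtain, as $N\to\infty$,
\[
nA\Big(\frac1{jm_j}+21\Big)\geq\E_\mu D^2+\E_\mu\|z-x\|^2\geq(1-o(1))\Big(1-\frac1{2n}\Big)(nN)^{-2/d}.
\]
Therefore
\[
\underline c_{n,j}\geq\frac{(1-\frac1{2n})\,n^{-2/d}}{2\big(j^{-3/2}m_j^{-1}+21j^{-1/2}\big)}\geq\sqrt{2/\pi}-o(1)\qquad\text{as }j\to\infty. \qed
\]

\subsection{Step 3: Passing from vertices to facets}

Put $m:=n-j+1$. Both $\cE_{n,m}(N)$ and $\cF_{n,j}(N)$ tend to $0$. By Lemma \ref{lem:conv}, almost optimal polytopes for either problem converge to $B_n$, and polarity exchanges the two constraints.

If $(H,\xi)$ is a random flag of dimension $j$, then $(H',\xi)$ from Lemma \ref{lem:dual} is a random flag of dimension $m$. With $\rho:=\rho_{P|H'}(\xi)$, formula \eqref{eq:radial} gives
\[
\eps_j(P^\circ)=\E|\rho^{-j}-1|,\qquad\eps_m(P)=\E|\rho^m-1| .
\]
As $P\to B_n$, we have $\rho\to1$ uniformly, so the ratio of these errors tends to $j/m$. This proves the first claim of Corollary \ref{cor:facets}. The second follows from Theorem \ref{thm:main}. \qed

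\appendix

\section{Two elementary estimates}\label{sec:app}

\begin{lemma}\label{lem:tau}
\textup{(i)} For all $s,t>0$, we have $\tau(s)\leq\max\{1,t/s\}^2\,\tau(t)$.

\textup{(ii)} There is an absolute constant $c_0>0$ such that $\sqrt j\,\tau_N\leq c_0$ implies $N>5j$ and $\tau(N/(5j))\leq200\tau_N$.
\end{lemma}

\begin{proof}
For $a\geq1$ and $s>0$,
\[
\frac1{\tau(as)}\leq\frac{a^{2/d}}{\tau(s)}+(d-1)(a^{2/d}-1),
\]
with equality for $s\geq1$. The right side is at most $(1+d(a^{2/d}-1))/\tau(s)\leq a^2/\tau(s)$. As $\tau$ is nonincreasing, this proves (i).

For (ii), take $a=5j\leq5(d+1)$. Then $a^{2/d}\leq100$, and
\[
\frac1{\tau_N}\leq\frac{100}{\tau(N/(5j))}+200\ln(5j).
\]
If $c_0$ is small, the last term is at most $1/(2\tau_N)$. Thus $\tau(N/(5j))\leq200\tau_N<1$, which also forces $N>5j$.
\end{proof}

\begin{lemma}\label{lem:t}
If $jt/N\sim\Beta(j,N-j)$ and $s\geq-j/2$, then $\E t^s\leq\exp((|s|+3s^2)/j)$.
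\end{lemma}

\begin{proof}
For $0\leq s\leq1$, use $\E t=1$. In general, realize $jt/N$ as $G_j/(G_j+G_{N-j})$ with independent gamma variables. This ratio is independent of its denominator, so $t=\E[G_j/j\mid t]$. For $s\notin(0,1)$, Jensen's inequality gives $\E t^s\leq\Gamma(j+s)/(j^s\Gamma(j))$. Now apply Taylor's formula, using $|(\ln\Gamma)'(j)-\ln j|\leq1/j$ and $(\ln\Gamma)''\leq6/j$ on $[j/2,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} F. Besau and S. Hoehner, \emph{An intrinsic volume metric for the class of convex bodies in $\R^n$}, arXiv:2208.13927.

\bibitem{BHK} F. Besau, S. Hoehner and G. Kur, \emph{Intrinsic and dual volume deviations of convex bodies and polytopes}, Int. Math. Res. Not. (2021); arXiv:1905.08862.

\bibitem{Bor} K. B\"or\"oczky, Jr., \emph{Polytopal approximation bounding the number of $k$-faces}, J. Approx. Theory 102 (2000), 263--285.

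\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Chern} S.-S. Chern, \emph{On the kinematic formula in integral geometry}, J. Math. Mech. 16 (1966), 101--118.

\bibitem{GHK} Y. Gorodzha, S. Hoehner and G. Kur, \emph{Approximating the Euclidean ball by polytopes: surprising rates in high dimensions}, arXiv:2610.34651.

\bibitem{Hinderer} W. Hinderer, \emph{Integral representations of projection functions}, Dissertation, Universit\"at Karlsruhe, 2002.

\bibitem{Hoehner} S. Hoehner, \emph{From circles to convex bodies: approximating curved shapes by polytopes}, arXiv:2512.02379.

\bibitem{Kur} G. Kur, \emph{Approximation of the Euclidean ball by polytopes with a restricted number of facets}, Studia Math. 251 (2020), 111--133.

\bibitem{Ludwig} M. Ludwig, \emph{Asymptotic approximation of smooth convex bodies by general polytopes}, Mathematika 46 (1999), 103--125.

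\bibitem{LSW} M. Ludwig, C. Sch\"utt and E. Werner, \emph{Approximation of the Euclidean ball by polytopes}, Studia Math. 173 (2006), 1--18.

\bibitem{Miles} R. E. Miles, \emph{Isotropic random simplices}, Adv. Appl. Probab. 3 (1971), 353--382.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{ShW} G. C. Shephard and R. J. Webster, \emph{Metrics for sets of convex bodies}, Mathematika 12 (1965), 73--88.

\end{thebibliography}

\end{document}
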